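\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\def\II{{\mathcal I}}
\def\JJ{{\mathcal J}}
\def\OO{{\mathcal O}}
\def\XX{{\mathcal X}}
\def\EE{{\mathcal E}}
\def\BB{{\mathcal B}}
\def\Sy{{\mathcal S}}
\def\mm{{\mathbb M}}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Pfaffian formulas and base points]{Pfaffian formulas for
surfaces in $\PP^3$ with base points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the implicit equation of a surface, properly parametrized
by ternary forms with local complete intersection base points, is always
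the Pfaffian of a single matrix of moving planes. There is no further
condition on the base points or on the degree. Other base points are
allowed if they impose independent conditions, which covers every
bicubic patch. In the local complete intersection case, we also show
that the method of moving quadrics never fails when its two possible
degrees are used together, and we give square matrices for
hypersurfaces.
\end{abstract}

\keywords{implicitization, syzygies, base points, Pfaffians}
\subjclass{Primary 14Q10; Secondary 13D02, 14J60}

\maketitle

\section{Introduction}

Consider forms $x,y,z,w\in R=\CC[s,t,u]$ of degree $n\ge2$, without a
common factor, such that the rational map
\begin{equation}
\label{param}
(x:y:z:w):\PP^2\dashrightarrow\PP^3
\end{equation}
has a surface $S$ as its closed image. We write $P(X,Y,Z,W)$ for the
irreducible equation of $S$, $h$ for the degree of the map onto $S$, and
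$D=h\deg(P)$. The base points are the zeros of
$I=\langle x,y,z,w\rangle$. Identities involving $P$ are always meant up
to a nonzero constant.

Sederberg and Chen \cite{SC} proposed to obtain $P$ from one square
matrix, whose rows are syzygies on $I$ (moving planes) and on $I^2$
(moving quadrics). Cox, Goldman and Zhang \cite{CGZ} justified this when
there are no base points and a rank condition holds. Bus\'e, Cox and
D'Andrea \cite{BCD} allowed base points forming a local complete
intersection, at the price of conditions on the regularity and the
syzygies of $I$. They showed that the method can fail without these
conditions, treated saturated ideals by a separate resultant formula,
and asked for a general result with fewer hypotheses.

Most later work gains generality by giving up square matrices. For a
local complete intersection, $P^h$ is the determinant of a complex
\cite{BJ}. When $I$ has three local generators, the same determinant
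acquires known linear factors \cite{BCJ}. Tensor product surfaces with
local complete intersection base points are treated in \cite{BC,LCSG}.
Recently, Chen and Wang \cite{CW} handled arbitrary base points. They
obtain $P^h$ as the greatest common divisor of the maximal minors of a
matrix, which they prove to be square when certain syzygies are absent.

We show that one can keep the square matrix and drop the extra
conditions. To do so, we use vectors of polynomials as blending
functions, and the Pfaffian in place of the determinant. For
\emph{every} parametrization whose base points are a local complete
intersection, we prove that
\[
P^h=\Pf(\mm),
\]
where $\mm$ is a $2D\times2D$ skew-symmetric matrix of moving planes.
Its size depends only on $D$, so each base point makes it smaller. A
determinant of linear forms does not exist in this generality
(Example~\ref{e6}).

Our main result, Theorem~\ref{main}, goes beyond local complete
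intersections. Base points of any type are allowed, provided that those
which have to be blown up impose independent conditions on curves of
degree $n$. This is automatic if there are at most nine of them, and
also if $n\le6$. We do not reach all rational surfaces: the case of
dependent base points which are not complete intersections remains open
(Question~\ref{qall}).

Several ingredients are due to others. Eisenbud and Schreyer \cite{ES}
introduced Ulrich bundles into elimination theory, and used one of rank
two to write the resultant of three ternary forms of equal degree as a
Pfaffian. This settles the case without base points. Casnati \cite{Ca}
constructed such bundles on non-special surfaces with $p_g=q=0$, and we
use his construction in Lemma~\ref{exist}. Kim \cite{Ki} (see also
\cite{CK}) observed that Ulrich bundles survive the blowup of a reduced
point. Direct images of Koszul complexes are a standard tool
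\cite{GKZ}. What we add is that nonreduced base points can be left
unresolved, and that no independence condition is then needed for them.

Section~\ref{formal} attaches a skew-symmetric matrix to a suitable
bundle and computes its Pfaffian. Section~\ref{planes} contains the main
theorem, an explicit form of the matrix, and examples. We turn to moving
quadrics in Section~\ref{quadrics}, to hypersurfaces in
Section~\ref{hyper}, and to open questions in Section~\ref{open}. Two
lemmas needed in Sections~\ref{quadrics} and~\ref{hyper} are proved in
the appendices.

\section{The structure of the formula}
\label{formal}

Let $\pi:\XX\to\PP^2$ be a composition of $r\ge0$ blowups of points,
which may be infinitely near. Let $E_i$ be the total transform of the
$i$th exceptional curve, and $m_i$ the multiplicity at the $i$th center
of the strict transform of a general linear combination of $x,y,z,w$.
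Then $x,y,z,w$ become sections of
\[
L=\pi^*\OO(n)\otimes\OO_\XX\big(-{\textstyle\sum_i}m_iE_i\big)
\]
with finitely many common zeros. They generate $\II\otimes L$ for an
ideal sheaf $\II$, and we put $B=V(\II)$. The case $\XX=\PP^2$, where
$B=V(I)$, is the one to keep in mind.

For $p\in B$, let $d_p$ be the colength and $e_p$ the Hilbert--Samuel
multiplicity of $\II_p$. They agree if $\II_p$ has two generators. If
the minimal number of generators is three, then $x,y,z,w$ satisfy a
unique linear relation in $\II_p/\mathfrak m_p\II_p$, which we regard as
a linear form $\ell_p(X,Y,Z,W)$.

Call a sheaf \emph{acyclic} if all of its cohomology groups vanish,
including $H^0$. A rank two bundle $F$ on $\XX$ is \emph{admissible} if
it is acyclic and $\bigwedge^2F\simeq\omega_\XX\otimes L$. Then
$F\otimes L^{-1}\simeq F^\vee\otimes\omega_\XX$ is acyclic too, by Serre
duality. (When $L$ is very ample, $F\otimes L$ is a special Ulrich
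bundle in the sense of \cite{ES}.)

\begin{proposition}
\label{pf}
Suppose that $\XX$ carries an admissible bundle $F$ and that each
$\II_p$ is generated by at most three elements. Then there is a
skew-symmetric matrix $\mm$ of linear forms, of size
$N=2(L^2-\deg(B))$, such that
\begin{equation}
\label{formula}
\Pf(\mm)=P^h\prod_p\ell_p^{\,e_p-d_p},
\end{equation}
where $p$ runs over the points at which $\II$ needs three generators.
\end{proposition}

\begin{proof}
Define the syzygy sheaf $\Sy$ by
\begin{equation}
\label{syz}
0\to\Sy\to\OO_\XX^4\to\II\otimes L\to0.
\end{equation}
It is a second syzygy on a smooth surface, hence locally free. It has
rank $3$ and determinant $L^{-1}$. Thus
\begin{equation}
\label{wedge}
{\textstyle\bigwedge^2}\Sy\simeq\Sy^\vee\otimes L^{-1},\qquad
\Sy\simeq{\textstyle\bigwedge^2}\Sy^\vee\otimes L^{-1}.
\end{equation}
Sending a syzygy $(a_1,\dots,a_4)$ to $a_1X+a_2Y+a_3Z+a_4W$ gives a map
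$\Sy\boxtimes\OO(-1)\to\OO$ on $\XX\times\PP^3$. Its zero scheme is
$T=\PP(\II\otimes L)$. Let $\pr:T\to\XX$ and $q:T\to\PP^3$ be the
projections. The fiber of $\pr$ is a point, a line or a plane according
as $\II_p$ has one, two or three minimal generators. So $T$ has
dimension $2$. It is therefore Cohen--Macaulay, and the Koszul complex
$\bigwedge^\bullet\Sy\boxtimes\OO(-\bullet)$ resolves $\OO_T$. Tensoring
with $F$ gives a spectral sequence
\begin{equation}
\label{spectral}
E_1^{-i,j}=H^j\big({\textstyle\bigwedge^i}\Sy\otimes F\big)\otimes
\OO_{\PP^3}(-i)\ \Longrightarrow\ R^{j-i}q_*\pr^*F.
\end{equation}

\emph{Step 1: only two terms are nonzero.} The columns $i=0$ and $i=3$
vanish because $F$ and $F\otimes L^{-1}$ are acyclic. Two general
combinations of $x,y,z,w$ have no common component. They generate
$\JJ\otimes L$, where $\JJ\subset\II$ has colength $L^2$. The sequence
\[
0\to F\otimes L^{-1}\to F^2\to\JJ\otimes L\otimes F\to0
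\]
shows that $\JJ\otimes L\otimes F$ is acyclic. Hence
$\II\otimes L\otimes F$ has the same cohomology as
$(\II/\JJ)\otimes L\otimes F$, which has finite length $N$. By
\eqref{syz}, the only cohomology of $\Sy\otimes F$ is
\[
H^1(\Sy\otimes F)\simeq H^0(\II\otimes L\otimes F)\simeq\CC^N.
\]
By \eqref{wedge}, $\bigwedge^2\Sy\otimes F$ is Serre dual to
$\Sy\otimes F$. So its only cohomology is
$U=H^1(\bigwedge^2\Sy\otimes F)$, and $H^1(\Sy\otimes F)=U^*$. Since
there is no direct image in degree $-1$, \eqref{spectral} reduces to an
exact sequence
\begin{equation}
\label{resolution}
0\to U\otimes\OO(-2)\stackrel{\mm}{\longrightarrow}U^*\otimes\OO(-1)
\to q_*\pr^*F\to0.
\end{equation}

\emph{Step 2: $\mm$ is skew-symmetric.} A vector $v\in\CC^4$ defines a
section $\sigma_v$ of $\Sy^\vee$, and $\mm(v)$ is induced by contraction
with $\sigma_v$. Under \eqref{wedge}, this contraction becomes the wedge
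product with $\sigma_v$, up to sign. So $\mm(v)$ is the bilinear form on
$U=H^1(\Sy^\vee\otimes F\otimes L^{-1})$ given by
\[
(\alpha,\beta)\mapsto\pm\,\sigma_v\wedge\alpha\wedge\beta\in
H^2\big({\textstyle\bigwedge^3}\Sy^\vee\otimes
{\textstyle\bigwedge^2}F\otimes L^{-2}\big)=H^2(\omega_\XX).
\]
The underlying pairing of sheaves is the product of two alternating
pairings, so it is symmetric. The cup product it induces on $H^1$ is
therefore skew-symmetric.

\emph{Step 3: the Pfaffian.} The order of $\det(\mm)$ along a prime
divisor is the length of the cokernel at its generic point. Since $q$ is
finite over such a point, \eqref{resolution} shows that $\det(\mm)$ has
divisor $2q_*[T]$. Thus $\Pf(\mm)$ has divisor $q_*[T]$. One component
of $T$ is the closure of the graph of the parametrization. It has
multiplicity one and contributes $hS$. The other components are the
planes $\{p\}\times V(\ell_p)$.

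To find the multiplicity of such a plane, take general coordinates on
$\PP^3$. The line $X=Y=0$ meets the plane transversally, at a point
lying on no other component of $T$. As $T$ is Cohen--Macaulay, the
multiplicity is the length at this point of
\[
T\cap V(X,Y)\simeq\PP\big(\II/\langle x,y\rangle\big).
\]
The general elements $x,y$ are part of a minimal generating set of
$\II_p$, and they generate a reduction of it. Hence
$\II_p/\langle x,y\rangle$ is a cyclic module $\OO_p/\mathfrak a$ of
length $e_p-d_p$. Its projectivization is
$\mathrm{Spec}(\OO_p/\mathfrak a)$, and \eqref{formula} follows.
\end{proof}

Observe that admissibility involves only $\XX$ and $L$. It makes no
reference to $B$, which is why the position of the remaining base points
will play no role.

\section{The Pfaffian of moving planes}
\label{planes}

We now impose two conditions on the blowup $\XX$:
\begin{enumerate}
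\item[C1:] $H^1(\XX,L)=0$.
\item[C2:] Each $\II_p$ is generated by at most three elements.
\end{enumerate}
Condition C1 says that the centers of the blowups, taken with
multiplicities $m_i$, impose independent conditions on curves of degree
$n$. It always holds for $\XX=\PP^2$. Condition C2 is local, and holds
when $B$ is a local complete intersection.

\begin{theorem}
\label{main}
Assume C1 and C2. Then \eqref{formula} holds for a skew-symmetric matrix
$\mm$ of linear forms. In particular, if C1 holds and $B$ is a local
complete intersection, then $\mm$ has size $2D$ and
\[
\Pf(\mm)=P^h.
\]
\end{theorem}

By Proposition~\ref{pf}, it remains to find an admissible bundle. The
following is the construction of \cite{Ca}. We include the proof because
our $L$ need not be ample.

\begin{lemma}
\label{exist}
If C1 holds, then $\XX$ carries an admissible bundle.
\end{lemma}

\begin{proof}
Let $\Gamma$ consist of $h^0(L)+1$ general points. A section of $L$
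vanishing at all but one of them is zero. So $\Gamma$ has the
Cayley--Bacharach property for $L$, and \cite[Theorem 5.1.1]{HL} gives a
locally free extension
\[
0\to\omega_\XX\to F\to\II_\Gamma\otimes L\to0.
\]
Since $\XX$ is rational and $L$ is effective, neither $\omega_\XX$ nor
$\omega_\XX\otimes L^{-1}$ has a nonzero section. It follows that
$H^0(F)=0$, that $H^2(F)=H^0(F\otimes L^{-1})^*=0$, and that $H^2(L)=0$.
By C1,
\[
\chi(F)=1+h^0(L)-|\Gamma|=0.
\]
Hence $F$ is acyclic.
\end{proof}

This proves Theorem~\ref{main}. Here are some cases in which no
cohomology has to be computed.

\begin{corollary}
\label{numerical}
Construct $\XX$ by successively blowing up points at which the base
ideal is not a complete intersection, until none is left. Then $P^h$ is
the Pfaffian of a $2D\times2D$ matrix of linear forms in each of the
following cases:
\begin{enumerate}
\item $\sum_im_i<3n$;
\item $r\le9$;
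\item $n\le6$.
\end{enumerate}
In particular, this holds for every bicubic patch, whatever its base
points.
\end{corollary}

\begin{proof}
An ideal of finite colength which contains an element of order one is a
complete intersection, so all $m_i\ge2$. At each stage
$n^2-\sum m_i^2=L^2\ge D>0$, so the process stops.

In case (1), we have $\omega_\XX\cdot L=\sum m_i-3n<0$. The linear
system spanned by $x,y,z,w$ has no fixed component and maps onto a
surface, so its general member $C$ is integral by Bertini's theorem.
Since
\[
\deg(L|_C)=L^2>L^2+\omega_\XX\cdot L=2p_a(C)-2,
\]
we get $H^1(L|_C)=0$. Together with $H^1(\OO_\XX)=0$, this gives C1.

The other cases reduce to (1). If $r\le9$, then
$\sum m_i\le3(\sum m_i^2)^{1/2}<3n$. If $n\le6$, then
$\sum m_i\le\frac12\sum m_i^2<\frac12n^2\le3n$. Finally, bicubic
polynomials have total degree at most $6$.
\end{proof}

\subsection{Construction of the matrix}
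For local complete intersections, the matrix can be found by linear
algebra. Let $\BB$ be the space of vectors $(b_0,\dots,b_n)$ with
entries in $\mathrm{sat}(I)_{2n-2}$ such that
\begin{equation}
\label{recurrence}
s\,b_{i-1}+t\,b_i+u\,b_{i+1}=0,\qquad1\le i\le n-1.
\end{equation}
These vectors are our blending functions. A \emph{moving plane with
coefficients in $\BB$} is an expression
$\beta_1X+\beta_2Y+\beta_3Z+\beta_4W$, where $\beta_j\in\BB$ and
$x\beta_1+y\beta_2+z\beta_3+w\beta_4=0$. Expanded in a basis of $\BB$,
it becomes a row of linear forms.

\begin{theorem}
\label{explicit}
Let $V(I)$ be a local complete intersection. Then $\BB$ has dimension
$2D$, and so does the space of moving planes with coefficients in $\BB$.
The resulting square matrix has determinant $P^{2h}$. For a suitable
basis of the moving planes, it is skew-symmetric with Pfaffian $P^h$.
\end{theorem}

\begin{proof}
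Take $\XX=\PP^2$. We use the rank two bundle of \cite{ES}, in the form
\[
0\to F\to\OO(n-2)^{n+1}\to\OO(n-1)^{n-1}\to0,
\]
where the last map is given by \eqref{recurrence}. At each point this
map is the transpose of multiplication by a nonzero binary quadric, so
it is onto. We have $c_1(F)=(n+1)(n-2)-(n-1)^2=n-3$. The bundle $F(-n)$
is acyclic because $\OO(-1)$ and $\OO(-2)$ are, and its Serre dual is
$F$. Thus $F$ is admissible, and $\BB=H^0(\II\otimes F(n))$.

Now apply the proof of Proposition~\ref{pf}, and put $\EE=q_*\pr^*F$.
Taking degrees in \eqref{formula} gives $N=2D$. The Koszul complex and
\eqref{syz} give $\pr_*q^*\OO(1)=\II(n)$, so that $H^0(\EE(1))=\BB$. By
\eqref{resolution}, the matrix $\mm$ identifies $U$ with the kernel of
the multiplication map $\BB^4\to H^0(\EE(2))$.

Here $T$ is Cohen--Macaulay, irreducible and generically reduced, hence
integral. So an element of $H^0(\EE(2))$ is zero as soon as it vanishes
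over $\PP^2\setminus V(I)$. The kernel is therefore the space of moving
planes, and the theorem follows.
\end{proof}

\begin{example}{\rm
Let $x=st$, $y=u^2$, $z=s^2+tu$ and $w=tu$, an example from \cite{BCD}.
Then $\mathrm{sat}(I)=\langle s,u\rangle$ and $D=3$. Put
$k_1=(t,-s,0)$, $k_2=(u,0,-s)$ and $k_3=(0,u,-t)$, so that
$uk_1-tk_2+sk_3=0$. In the basis $sk_1,uk_1,sk_2,tk_2,uk_2,uk_3$ of
$\BB$, the moving planes are spanned by the rows of
\[
\mm=\begin{pmatrix}
0&0&0&-Y&W&0\\
0&0&W&0&-X&0\\
0&-W&0&W&0&-X\\
Y&0&-W&0&0&Z-W\\
-W&X&0&0&0&0\\
0&0&X&W-Z&0&0
\end{pmatrix}.
\]
Its Pfaffian is the implicit equation $X^2Y-W^2(Z-W)$.}
\end{example}

\begin{example}
\label{monoid}{\rm
Let $f,g$ be coprime ternary forms of degrees $n-1$ and $n$. The monoid
surface $Wf(X,Y,Z)+g(X,Y,Z)=0$ is parametrized by $(sf:tf:uf:-g)$, with
base scheme $V(f,g)$. This scheme has length $n(n-1)$, but imposes only
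$\binom{n+2}{2}-4$ conditions on curves of degree $n$. So for large $n$
the base points are far from independent. Nevertheless,
Theorem~\ref{explicit} shows that every such surface is the Pfaffian of
a matrix of linear forms.}
\end{example}

\begin{example}
\label{e6}{\rm
Taking $f=s^2$ and $g=su^2+t^3$ gives the cubic $WX^2+XZ^2+Y^3=0$, which
has a singularity of type $E_6$. It is known that this cubic is not the
determinant of a matrix of linear forms \cite{BL}. Hence the exponent
$2h$ in Theorem~\ref{explicit} cannot be lowered to $h$, for any choice
of blending functions.}
\end{example}

\begin{remark}{\rm
Theorem~\ref{explicit} does not distinguish saturated ideals from the
others. It therefore applies to both situations studied in \cite{BCD},
and to the example given there in which moving quadrics fail. For
$\XX=\PP^2$, the right-hand side of \eqref{formula} is the product
predicted in \cite[Conjecture 5.4]{BCD} and established in \cite{BCJ}.
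What is new is that it comes from a single square matrix.}
\end{remark}

\section{The Pfaffian of moving quadrics}
\label{quadrics}

A degree count in \cite[Section 2]{BCD} leaves two possible degrees for
the blending functions of the method of moving quadrics, namely $n-1$
and $n-2$. Either one may fail. We now use both, glued along the base
points.

Assume that $B=V(I)$ is a local complete intersection, and choose
$\varphi\in H^0(\OO_B(1))$. Put
\[
\BB_\varphi=\{(a,b)\in R_{n-1}\oplus R_{n-2}:\
a+\varphi b=0\text{ on }B\}.
\]

\begin{theorem}
\label{quad}
For general $\varphi$, the space $\BB_\varphi$ has dimension $D$. If $e$
is the number of independent moving planes with coefficients in
$\BB_\varphi$, then $e\le D$ and
\[
P^h=\Pf\begin{pmatrix}Q&-A^{\mathsf T}\\A&0\end{pmatrix},
\]
where $A$ is the $e\times D$ matrix of these moving planes and $Q$ is a
skew-symmetric $D\times D$ matrix of quadratic forms.
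\end{theorem}

\begin{proof}
Here $T$ is the blowup of $\PP^2$ along $B$. Let $E$ be the exceptional
divisor, $\ell$ the pullback of a line, and $H=n\ell-E$ the pullback of
a plane. Adjunction for the zero scheme $T\subset\PP^2\times\PP^3$ gives
\[
\omega_T=\OO_T((n-3)\ell-H)=\OO_T(E-3\ell).
\]
Let $G$ be the kernel of the map
\[
\OO_T(E-\ell)\oplus\OO_T(E-2\ell)\to\OO_E(E-\ell),\qquad
(a,b)\mapsto a+\varphi b.
\]
Projection to $b$ gives an extension
\[
0\to\OO_T(-\ell)\to G\to\OO_T(E-2\ell)\to0.
\]
So $G$ is a rank two bundle with determinant $\omega_T$. It is acyclic
by Lemma~\ref{blowup}. The same lemma identifies $H^0(G(H))$ and
$H^1(G(H))$ with the kernel and the cokernel of
\begin{equation}
\label{glue}
R_{n-1}\oplus R_{n-2}\to H^0(\OO_B(n-1)),\qquad(a,b)\mapsto a+\varphi b.
\end{equation}
The scheme $B$ lies in a complete intersection of two curves of degree
$n$. By Lemma~\ref{ci}, the map \eqref{glue} is onto for general
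$\varphi$. Hence $H^1(G(H))=0$, and $H^0(G(H))=\BB_\varphi$ has
dimension $n^2-\deg(B)=D$.

Three general planes have no common point on $S$. Their Koszul complex
gives exact sequences
\[
0\to G((k-3)H)\to G((k-2)H)^3\to G((k-1)H)^3\to G(kH)\to0.
\]
By induction on $k$, these show first that $H^2(G(kH))=0$ for $k\ge0$,
and then that $H^1(G(kH))=0$ for $k\ge1$. Since
$G\simeq G^\vee\otimes\omega_T$, Serre duality gives $H^1(G(kH))=0$ for
all $k$. Taking $k$ large shows that $R^1q_*G=0$.

Let $\EE=q_*G$, a sheaf of rank $2h$ on $S$. We have $H^1(\EE(k))=0$ for
all $k$ and $H^0(\EE(k))=0$ for $k\le0$, so $\EE$ is arithmetically
Cohen--Macaulay. By Grothendieck duality, the skew form
$G\times G\to\omega_T$ and the trace give a skew form
$\EE\times\EE\to\omega_S$ which identifies $\EE$ with
$\mathcal Hom(\EE,\omega_S)$. According to \cite[Theorem B]{Be}, such a
sheaf has a minimal resolution
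\[
0\to L_0^\vee(-4)\stackrel{\mm}{\longrightarrow}L_0\to\EE\to0,
\]
with $L_0$ a sum of line bundles and $\mm$ skew-symmetric.

Since $H^1(\EE(1))=H^2(\EE)=0$, the sheaf $\EE$ is $2$-regular. So
$L_0=\OO(-1)^D\oplus\OO(-2)^e$ for some $e$, and
$L_0^\vee(-4)=\OO(-3)^D\oplus\OO(-2)^e$. The blocks of $\mm$ have
degrees $2,1,1,0$, and the last one is zero by minimality. Thus the $e$
relations of degree two are a basis of the linear relations on
$H^0(\EE(1))=\BB_\varphi$. These are the moving planes, because $T$ is
integral. Finally $\det(\mm)=P^{2h}$, and the nonvanishing of this
determinant forces $e\le D$.
\end{proof}

\section{Hypersurfaces}
\label{hyper}

The reason that local complete intersections cause no harm is not
special to surfaces. Let $\XX$ now be any smooth projective variety of
dimension $m\ge2$. Suppose that $m+2$ sections of a line bundle $L$
define a map of degree $h$ onto a hypersurface
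$V(P)\subset\PP^{m+1}$.

\begin{theorem}
\label{higher}
Assume that the base scheme is a finite local complete intersection. If
$\XX$ has a bundle $V$ of rank $\rho$ such that $V\otimes L^{-j}$ is
acyclic for $1\le j\le m$, then $P^{\rho h}$ is the determinant of a
matrix of linear forms. One can take $\rho=1$ when $\XX=(\PP^1)^m$ and
$\rho=m!$ when $\XX=\PP^m$.
\end{theorem}

\begin{proof}
Let $\pr:T\to\XX$ be the blowup of the base scheme, $E$ the exceptional
divisor, $q:T\to\PP^{m+1}$ the induced morphism, and $H$ the pullback of
a hyperplane. Put $G=(\pr^*V)(-E)$. Then
\[
G(-jH)=\pr^*(V\otimes L^{-j})\otimes\OO_T((j-1)E),
\]
which is acyclic for $1\le j\le m$ by Lemma~\ref{blowup}. The Koszul
complex of $m+1$ general hyperplanes is exact on $T$, and gives
\[
H^i(G)\simeq H^{i+m}(G(-(m+1)H))\quad\text{for all }i.
\]
Both sides must vanish for $i\ne0$. So the Beilinson spectral sequence
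of $Rq_*G$, whose terms are $H^i(G(-jH))\otimes\Omega^j(j)$ for
$0\le j\le m+1$, has just two nonzero entries. It reduces to
\[
0\to\OO(-1)^N\to\OO^N\to q_*G\to0.
\]
As $q_*G$ has rank $\rho h$ on $V(P)$, the determinant is $P^{\rho h}$.

The two examples of $V$ are standard. For $L=\OO(a_1,\dots,a_m)$ on
$(\PP^1)^m$, take $V=\OO(a_1-1,2a_2-1,\dots,ma_m-1)$. Then
$V\otimes L^{-j}$ has degree $-1$ on the $j$th factor. For $\PP^m$, push
this bundle forward under the symmetrization map $(\PP^1)^m\to\PP^m$.
This map is finite and flat of degree $m!$, and pulls $\OO(n)$ back to
$\OO(n,\dots,n)$.
\end{proof}

\section{Open Questions}
\label{open}

\begin{question}
\label{qall}{\rm
Is every rational surface in $\PP^3$ the Pfaffian of a matrix of linear
forms? By Proposition~\ref{pf}, it would suffice to find an admissible
bundle on a resolution of the base points. Without C1, the bundle of
Lemma~\ref{exist} has $h^1(F)=h^1(L)$, so another construction is
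needed.}
\end{question}

\begin{question}{\rm
What is the value of $e$ in Theorem~\ref{quad} for general $\varphi$? We
know that $D+e$ is even. Can $e$ be read from the Betti numbers of
$I$?}
\end{question}

\begin{question}{\rm
For which base loci of positive dimension does Theorem~\ref{higher} hold
with an exponent $\rho$ depending only on $m$?}
\end{question}

\appendix

\section{A lemma about blowups}

The following fact is well known.

\begin{lemma}
\label{blowup}
Let $B=V(\II)$ be a finite local complete intersection in a smooth
variety $\XX$ of dimension $m\ge2$. Let $\pr:T\to\XX$ be its blowup and
$E$ the exceptional divisor. Then $R\pr_*\OO_T(-iE)$ equals $\II^i$ for
$i\ge0$ and $\OO_\XX$ for $-m<i\le0$.
\end{lemma}

\begin{proof}
The divisor $E=\PP(\II/\II^2)$ is a $\PP^{m-1}$-bundle over $B$, even if
$B$ is not reduced, and $\OO_E(-iE)=\OO_E(i)$. So $R\pr_*\OO_E(-iE)$
equals $\II^i/\II^{i+1}$ for $i\ge0$ and vanishes for $-m<i<0$. The
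lemma holds for large $i$ by Serre's theorem. It follows for the other
$i$ by descending induction, using
\[
0\to\OO_T(-(i+1)E)\to\OO_T(-iE)\to\OO_E(-iE)\to0.\qedhere
\]
\end{proof}

\section{A lemma about complete intersections}

\begin{lemma}
\label{ci}
Let $\Gamma\subset\PP^2$ be any complete intersection of two curves of
degree $n$. For general $\varphi\in H^0(\OO_\Gamma(1))$, the map
\[
R_{n-1}\oplus R_{n-2}\to H^0(\OO_\Gamma(n-1)),\qquad
(a,b)\mapsto a+\varphi b,
\]
is bijective.
\end{lemma}

\begin{proof}
Both spaces have dimension $n^2$, so it suffices to find one $\varphi$
for which the map is injective. We may assume that the line $u=0$ misses
$\Gamma$. Set $u=1$, let $A$ be the coordinate ring of $\Gamma$, and let
$A_{\le k}$ be the image of the polynomials of degree at most $k$. The
associated graded ring $\bar A$ is the quotient of $\CC[s,t]$ by two
coprime forms of degree $n$. It is Gorenstein with socle in degree
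$2n-2$. Choose a nonzero linear functional $\tau$ on $A$ vanishing on
$A_{\le2n-3}$, and put
\[
Q_\varphi(b,b')=\tau(\varphi bb').
\]

We claim that for $-1\le k\le n-2$, some $Q_\varphi$ is nondegenerate on
$A_{\le k}$. This is trivial for $k=-1$. Suppose that $\varphi_0$ works
for $k-1$. Every graded Artinian quotient of $\CC[s,t]$ has the strong
Lefschetz property \cite[Proposition 4.4]{HMNW}. So for a general linear
form $\lambda$, multiplication by $\varphi_1=\lambda^{2n-2-2k}$ is a
bijection $\bar A_k\to\bar A_{2n-2-k}$. The restriction of
$Q_{\varphi_1}$ to $A_{\le k}$ therefore has kernel $A_{\le k-1}$.

Split $A_{\le k}$ as the sum of $A_{\le k-1}$ and a complement. The
matrix of $Q_{\varphi_1+\varepsilon\varphi_0}$ then has the form
\[
\begin{pmatrix}\varepsilon M_0&O(\varepsilon)\\
O(\varepsilon)&M_1+O(\varepsilon)\end{pmatrix},
\]
with $M_0$ and $M_1$ invertible. It is invertible for small
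$\varepsilon\ne0$, which proves the claim.

Take $\varphi$ as in the claim for $k=n-2$, and suppose that
$a+\varphi b=0$. For every $b'\in A_{\le n-2}$ we have
$Q_\varphi(b,b')=-\tau(ab')=0$, since $\deg(ab')\le2n-3$. Hence $b=0$ in
$A$, and then $a=0$ in $A$. No curve of degree less than $n$ contains
$\Gamma$, so $a=b=0$.
\end{proof}

\end{document}
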